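\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\NN}{\mathbb N}
\newcommand{\cc}{\mathfrak c}
\newcommand{\oo}[1]{\mathscr O^{(#1)}}
\newcommand{\TT}{\mathscr T}
\newcommand{\BB}{\mathscr B}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\zero}{\mathbf 0}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\use}{use}
\DeclareMathOperator{\lev}{lev}

\title{Intervals of clones above the unary clone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the intervals in the lattice of clones on $\NN$ containing all unary operations are, up to isomorphism, exactly the algebraic lattices with at most $2^{\aleph_0}$ compact elements. For each $d$, all these lattices can be realized by clones sharing a single $d$-ary fragment.

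We also answer a question of Pinsker: for every infinite set $X$, every algebraic lattice with at most $2^{|X|}$ compact elements is an interval in the lattice of all clones on $X$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is an infinite set, which we assume to contain $\NN=\{0,1,\dots\}$, and $\cc=2^{\aleph_0}$. Let $\oo n$ be the set of $n$-ary operations on $X$. A set of finitary operations is a \emph{clone} if it includes the projections and all composites of its members. The \emph{$n$-ary fragment} of a clone $C$ is $C^{(n)}=C\cap\oo n$, and $C$ lies \emph{above the unary clone} if $\oo1\subseteq C$. Under inclusion the clones form a lattice $\Cl(X)$; see \cite{survey} for background.

Every interval $[C,D]$ of $\Cl(X)$ is an algebraic lattice. Its compact elements are the clones finitely generated over $C$, so there are at most $2^{|X|}$ of them.

For countable $X$, Gavrilov \cite{Gav} showed that only two coatoms of $\Cl(X)$ lie above the unary clone. Goldstern, S\'agi and Shelah \cite{GSS} proved that the number of all clones above the unary clone is nevertheless $2^{\cc}$, by embedding the power set of $\cc$ as a partial order. They also obtained $2^\cc$ such clones with a common $d$-ary fragment.

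More is known when the unary operations need not be included. Pinsker \cite{Pin07} embedded every algebraic lattice with at most $2^{|X|}$ compact elements into $\Cl(X)$, preserving nonempty joins and meets, and Pinsker and Shelah \cite{PS} did the same with transformation monoids. Pinsker asked whether every such lattice is even an interval of $\Cl(X)$; this is Problem~A of \cite{survey}, and it is repeated in \cite{PS}. The closest results on intervals that we know are those of Pinsker \cite{Pin08} on completely distributive algebraic lattices, and of T\r{u}ma \cite{Tuma} on subgroup lattices.

We show that on a countable set every lattice which could be an interval of clones is one, already above the unary clone.

\subsection{Main results}

\begin{Theorem}\label{thm.1}
Let $X$ be infinite, and let $L$ be an algebraic lattice with at most $\cc$ compact elements. Then there are clones $C\subseteq D$ on $X$ with $[C,D]\cong L$, where $C$ contains all unary operations and all operations with finite range.

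In particular, for countable $X$, a lattice is isomorphic to an interval above the unary clone iff it is algebraic and has at most $\cc$ compact elements.
\end{Theorem}

The case where $L$ is the power set of $\cc$ gives the first main theorem of \cite{GSS}, with an interval in place of an order embedding. One may also take $L=\Cl(\NN)$: the whole clone lattice on $\NN$ reappears as an interval above the unary clone.

\begin{Theorem}\label{thm.2}
For every $d\ge1$ there is a clone $C\supseteq\oo1$ on $\NN$ such that every algebraic lattice with at most $\cc$ compact elements is isomorphic to an interval of $\Cl(\NN)$ all of whose members have $d$-ary fragment $C^{(d)}$.
\end{Theorem}

Here the fragment is constructed by us. The second main theorem of \cite{GSS} has a weaker conclusion, but applies to a whole class of prescribed fragments, so in that respect it is not a special case of ours. Finally, a simpler form of our argument answers Pinsker's question on all infinite sets.

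\begin{Theorem}\label{thm.3}
Let $X$ be infinite. Every algebraic lattice with at most $2^{|X|}$ compact elements is isomorphic to an interval of $\Cl(X)$.
\end{Theorem}

We write $\langle S\rangle_C$ for the clone generated by $S\cup C$. By $X^*$ we always mean an elementary extension of the structure on $X$ that has \emph{all} finitary operations and relations. An operation or relation on $X$ and its interpretation in $X^*$ are denoted by the same letter. Members of a fixed countable set are tacitly coded by natural numbers. An $n$-ary operation $f$ \emph{preserves} $Z\subseteq X^*$ if $f[Z^n]\subseteq Z$.

The following observation underlies all three theorems. It allows us to disregard what an operation does outside a given subset of $X^*$.

\begin{Lemma}\label{basic}
Let $\approx$ be an equivalence relation on $Z\subseteq X^*$. For $n$-ary operations $f,g$ preserving $Z$, write $f\approx g$ if $f(\bar z)\approx g(\bar z)$ for all $\bar z\in Z^n$. Let $C$ be a clone containing every operation that preserves $Z$ and is equivalent to a projection. Then $f\approx g$ implies $f\in\langle g\rangle_C$.
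\end{Lemma}

\begin{proof}
Let $p(\bar x,y)=f(\bar x)$ if $y=g(\bar x)$, and $p(\bar x,y)=y$ otherwise. Then $p$ preserves $Z$ and is equivalent to the last projection, so $p\in C$. Moreover, $f(\bar x)=p(\bar x,g(\bar x))$.
\end{proof}

\section{Algebraic lattices and color systems}

\begin{Definition}
Let $\Omega$ be a nonempty set of \emph{colors}, and let $M$ be a set of maps $\Omega\to\Omega$ containing the identity and all constant maps. A family of subsets of $\Omega$ is \emph{closed} if it contains $\emptyset$ and $\Omega$, and contains $b\cap b'$ and $\sigma^{-1}[b]$ whenever it contains $b,b'$ and $\sigma\in M$. If $\Sigma$ is a closed family, we call $(\Omega,\Sigma,M)$ a \emph{color system}.
\end{Definition}

Here is the plan for Theorem~\ref{thm.1}. We first represent $L$ by the closed subfamilies in a color system. In Section~\ref{sec.edges} we build a sparse hypergraph on $X$ and find colored ``generic'' edges in $X^*$, whose colors unary operations can neither detect nor alter. In Section~\ref{sec.tests} we define a clone $C$ of operations that cannot detect these colors, and for each $b\in\Sigma$ an operation $\hat b$ testing whether the color of an edge lies in $b$. The main point is that \emph{every} operation composed from $C$ and the tests generates, over $C$, the same clone as some set of tests.

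The labeled forest in the next proof is taken from \cite{PS}. What we add are the maps in $M$, which eliminate all unwanted subfamilies.

\begin{Lemma}\label{colors}
Let $\lambda$ be an infinite cardinal, and let $L$ be an algebraic lattice with at most $\lambda$ compact elements. There is a color system with $|\Omega|,|\Sigma|,|M|\le\lambda$ such that the lattice of closed subfamilies of $\Sigma$ is isomorphic to $L$.
\end{Lemma}

\begin{proof}
Let $K$ be the join-semilattice of nonzero compact elements of $L$. Then $L$ is isomorphic to the lattice of ideals of $K$, the empty ideal included.

Build a forest whose nodes $s$ have labels $\ell(s)\in K$. Start with one node for each label. Give every node $s$, for every pair $(p,q)\in K^2$ with $\ell(s)\le p\vee q$, two new children labeled $p$ and $q$, called \emph{twins}. Let $W_s$ consist of $s$ and its descendants. If $\ell(s)=\ell(t)$, there is a natural isomorphism $\iota_{t,s}:W_t\to W_s$ preserving labels and twins.

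Let $\Omega$ consist of those finite unions $\omega$ of sets $W_s$ which contain the parent of any pair of twins they contain. A \emph{top node} of $\omega$ is a member of $\omega$ with no parent in $\omega$.

Let $Y$ be a finite set of nodes, and let $Y'$ be its closure under adding parents of pairs of twins. Then $Y'$ is finite, and its labels lie in the ideal generated by $\ell[Y]$. The set $\omega_Y=\bigcup_{s\in Y'}W_s$ is in $\Omega$: if it contained two twins but not their parent, both twins would be in $Y'$, which is impossible. So $\omega_Y$ is the least member of $\Omega$ containing $Y$, and its top nodes are in $Y'$.

Put $P_Y=\{\xi\in\Omega:Y\subseteq\xi\}=\{\xi\in\Omega:\omega_Y\subseteq\xi\}$ and $P_s=P_{\{s\}}$. For an ideal $I$ let
\[
\Sigma_I=\{\emptyset\}\cup\{P_Y: Y\text{ finite},\ \ell[Y]\subseteq I\},
\]
and let $\Sigma=\Sigma_K$. Let $M$ consist of the identity, the constant maps, and the maps
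\[
\sigma_{\omega,s,t}(\xi)=(\omega\setminus W_s)\cup\iota_{t,s}[\xi\cap W_t],
\]
where $s$ is a top node of $\omega\in\Omega$ and $\ell(t)=\ell(s)$. These maps take values in $\Omega$, because the twin of $s$, if there is one, is not in $\omega$. The cardinality bounds are clear.

The preimage of $P_r$ under a member of $M$ is $\emptyset$, $\Omega$, or some $P_{r'}$ with $\ell(r')=\ell(r)$. Hence each $\Sigma_I$ is closed. If $P_t=P_Y$, then $\omega_Y=W_t$, so $t\in Y'$. Thus $P_t\in\Sigma_I$ iff $\ell(t)\in I$, and $I\mapsto\Sigma_I$ is an order embedding.

Now let $\Sigma'\subseteq\Sigma$ be closed, and put $I=\{\ell(t):P_t\in\Sigma'\}$. If $P_Y\in\Sigma'$, $s$ is a top node of $\omega_Y$, and $\ell(t)=\ell(s)$, then
\[
P_t=\sigma_{\omega_Y,s,t}^{-1}[P_Y]\in\Sigma'.
\]
In particular, $P_t\in\Sigma'$ whenever $\ell(t)\in I$. Since $P_s=P_{s'}\cap P_{s''}$ for twin children $s',s''$ of $s$, the set $I$ is an ideal. Since $P_Y$ is the intersection of the sets $P_s$ over the top nodes of $\omega_Y$, we get $\Sigma'=\Sigma_I$.
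\end{proof}

Until the end of Section~\ref{sec.tests}, fix a color system with $|\Omega|,|\Sigma|,|M|\le\cc$.

\begin{Lemma}\label{reals}
There are a set $\Gamma$ of at most $\cc$ continuous maps $(0,1)\to(0,1)$, maps $\sigma_\gamma\in M$ $(\gamma\in\Gamma)$, and points $a_\omega\in(0,1)$ $(\omega\in\Omega)$ such that:
\begin{enumerate}
\item The points $w(a_\omega)$, for words $w$ over $\Gamma$ and $\omega\in\Omega$, are pairwise distinct.
\item For every $\sigma\in M$ and every nonempty open interval $J\subseteq(0,1)$, some $\gamma\in\Gamma$ with $\sigma_\gamma=\sigma$ has its range in $J$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For every $\sigma$ and every $J$ with rational endpoints take a map $\gamma(x)=\alpha_\gamma x+\beta_\gamma$ with range in $J$, and put $\sigma_\gamma=\sigma$. Using nonzero rational multiples of members of a transcendence basis of $\mathbb R$, we can make all the $\alpha_\gamma,\beta_\gamma,a_\omega$ algebraically independent. Then the polynomial
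\[
\gamma_1\cdots\gamma_r(a_\omega)=\beta_{\gamma_1}+\alpha_{\gamma_1}\beta_{\gamma_2}+\dots+\alpha_{\gamma_1}\cdots\alpha_{\gamma_r}a_\omega
\]
determines $\gamma_1,\dots,\gamma_r$ and $\omega$.
\end{proof}

Let $A$ be the set of all points $w(a_\omega)$, with the order of the reals. For $w=\gamma_1\cdots\gamma_r$ put $\sigma_w=\sigma_{\gamma_1}\circ\dots\circ\sigma_{\gamma_r}$, and define $c(w(a_\omega))=\sigma_w(\omega)$. Then $c:A\to\Omega$ is onto, and $c(wa)=\sigma_w(c(a))$ for all $a\in A$.

\section{Sparse hypergraphs and generic edges}\label{sec.edges}

Fix an integer $k\ge7$. As in \cite{GSS}, our hypergraph will be a union of finite random pieces, each of them sparse at the scale of the earlier ones, and we control arbitrary unary operations by counting them. The device of placing copies of a finite structure at random is that of Ne\v set\v ril and R\"odl \cite{NR}. We begin with the finite structures, obtained by a variant of the usual construction of independent families.

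\begin{Lemma}\label{finite}
For $n\ge1$ there are finite linear orders $A_n$ with $|A_n|\ge n$, maps $\gamma_n:A_n\to A_n$ $(\gamma\in\Gamma)$ and sets $b_n\subseteq A_n$ $(b\in\Sigma)$ with the following property. Given finite sets $B\subseteq A$, $\Gamma_0\subseteq\Gamma$, $\Sigma_0\subseteq\Sigma$, for all large $n$ there is a strictly increasing $\iota:B\to A_n$ such that
\begin{itemize}
\item $\iota(\gamma a)=\gamma_n(\iota a)$ whenever $\gamma\in\Gamma_0$ and $a,\gamma a\in B$;
\item $\iota a\in b_n$ iff $c(a)\in b$, whenever $b\in\Sigma_0$ and $a\in B$.
\end{itemize}
\end{Lemma}

\begin{proof}
Name the members of $\Gamma$ and $\Sigma$ by distinct infinite binary sequences. Consider the structures on $\{1,\dots,n\}$ having one unary function and one unary predicate for each binary string of length $n$. Let $A_n$ be the ordered sum of all of them, and interpret $\gamma$ and $b$ according to the first $n$ digits of their names.
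\end{proof}

The next relation will enable our operations to pick out the generic edges from a finite list of edges.

\begin{Lemma}\label{badges}
There are pairwise disjoint nonempty finite sets $\Lambda_n$ $(n\ge1)$, whose members we call \emph{badges of level $n$}, and an asymmetric relation ``beats'' on their union, with the following property. Given at most $t$ badges, all of level at least $t$, and given $n\ge t$, some badge of level $n$ beats them all.
\end{Lemma}

\begin{proof}
A badge of level $n$ is a triple $(n,i,U)$. Here $0\le i\le n^2$, and $U$ is a set of pairs $(l,j)$ with $1\le l\le n$ and $0\le j\le l^2$, containing for each $l$ at most $l$ pairs with first entry $l$. Let $(n,i,U)$ beat $(n',i',U')$ iff
\[
(n,i)\notin U'\quad\text{and}\quad\bigl(n<n'\text{ or }(n',i')\in U\bigr).
\]
If two badges beat each other, then $n<n'$ and $n'<n$, so the relation is asymmetric. Given badges $(n',i',U')$ as in the statement, let $U$ consist of their pairs $(n',i')$ with $n'\le n$. This is allowed since $t\le n'$. Their sets $U'$ exclude at most $tn\le n^2$ values of $i$, so a suitable $i$ remains.
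\end{proof}

\begin{Definition}
Let $V$ be a linearly ordered set. A subset of $V$ is \emph{homogeneous} for a relation if, on tuples from this subset, the truth value of the relation depends only on the order type of the tuple.

A \emph{cell of level $n$} on $V$ is a family $h=(e_{h,a}:a\in A_n)$ of members of $V^k$, together with a badge of level $n$. The $e_{h,a}$ are the \emph{edges} of $h$, and their coordinates are its \emph{vertices}. The cell is \emph{increasing} if its edges, concatenated in the order of $A_n$, form a strictly increasing sequence. One cell \emph{beats} another if its badge does.

A set \emph{spans} an edge if it contains all its coordinates. Given maps $u_1,\dots,u_n$ defined on $V$, a cell \emph{hits} an edge if that edge is spanned by the set of images of the vertices of the cell under these maps.
\end{Definition}

\begin{Lemma}\label{block}
Fix $n$ and $s$. If $N$ is large enough, then on an ordered set $V$ of size $N$ there is a finite family of cells of level $n$ such that:
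\begin{enumerate}
\item All the edges $e_{h,a}$ are distinct, and each $Y\subseteq V$ with $|Y|\le s$ spans at most $|Y|$ of them.
\item For all $u_1,\dots,u_n:V\to V$, fewer than $3N^2$ cells have an edge which is hit by another cell.
\item Let $\beta:V\to\Lambda_n$, let $R_1,\dots,R_n\subseteq V^2$, let $u_1,\dots,u_n$ map $V$ into some set $W$, and let $G\subseteq W^k$ with $|G|\le N^{5/2}$. Then there is an increasing cell $h$ such that $\beta$ maps every vertex of $h$ to the badge of $h$, and the vertex set of $h$ is homogeneous for all $R_i$ and all the relations
\[
(u_{i_1}(x_1),\dots,u_{i_k}(x_k))\in G\qquad(1\le i_1,\dots,i_k\le n).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $m=|A_n|$. Take $N^3$ cells for each badge in $\Lambda_n$, choosing all their edges independently and uniformly from $V^k$. We show that each property fails with probability $o(1)$. Implied constants do not depend on $N$.

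(1) Two edges coincide with probability $O(N^{6-k})$. For $j\le s$, the probability that some $j$-element set spans $j+1$ edges is $O(N^jN^{(3-k)(j+1)})$.

(2) Fix the $u_i$. Suppose there are $3N^2$ such cells $h$, and choose for each a cell $\psi(h)\ne h$ hitting one of its edges. The graph joining $h$ to $\psi(h)$ is $3$-colorable, since each of its subgraphs has average degree at most $2$. So there is a set $J$ of $N^2$ such cells with $\psi[J]\cap J=\emptyset$. There are at most $(|\Lambda_n|N^3)^{2N^2}$ choices for $J$ and $\psi{\upharpoonright}J$. For each choice, conditioning on the cells outside $J$ bounds the probability by $(m(nkm/N)^k)^{N^2}$. Summing also over the $u_i$ gives $N^{nN}\cdot(O(N^{6-k}))^{N^2}=o(1)$.

(3) We may assume $W=\{1,\dots,nN\}$. Then there are $\exp(O(N^{5/2}\log N))$ choices of the data; fix one. By Ramsey's theorem there is $r$, independent of $N$ and of the data, such that every $r$-element subset of $V$ has a $km$-element subset which is homogeneous for the listed relations and on which $\beta$ is constant. By double counting, such sets make up a fraction at least $1/\binom r{km}$ of all $km$-element subsets. Hence there is a badge such that each cell with this badge is as required with probability at least $\varepsilon$, where $\varepsilon>0$ is independent of $N$ and of the data. All $N^3$ of these cells fail with probability at most $\exp(-\varepsilon N^3)$. Now sum over the data.
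\end{proof}

Let $N_0=k(k+1)$. For $n=1,2,\dots$ apply Lemma~\ref{block} with $s=nN_{n-1}$ to a set $V_n$ of size $N_n>N_{n-1}$. Take $N_n$ larger than the number of edges of lower levels, and so large that
\begin{equation}\label{size}
N_n+nN_n+3|A_n|N_n^2\le N_n^{5/2}.
\end{equation}
We take the $V_n$ to be pairwise disjoint subsets of $X\setminus\{0\}$. From now on ``cell'' and ``edge'' refer to this construction. Let $E\subseteq X^k$ be the set of all edges. The function $\lev$ has value $n$ on $V_n$ and on the edges of level $n$, and value $0$ elsewhere. Note that a set of at most $k(k+1)$ points spans at most $k(k+1)$ edges, and that $\zero=(0,\dots,0)$ is not an edge.

\begin{Definition}
For $\gamma\in\Gamma$ define $\hat\gamma:X^k\to X^k$ by $\hat\gamma(e_{h,a})=e_{h,\gamma_n(a)}$ for cells $h$ of level $n$, and $\hat\gamma(\bx)=\zero$ for $\bx\notin E$. For $b\in\Sigma$ let $E_b$ be the set of all $e_{h,a}$ with $a\in b_n$, where $n$ is the level of $h$.
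\end{Definition}

For $\bu=(u_1,\dots,u_k)\in(\oo1)^k$ we write $\bu(v)=(u_1(v),\dots,u_k(v))$.

\begin{Proposition}\label{generic}
In some $X^*$ there are a cell $h^*$ of nonstandard level $\nu$ and edges $e_a=(v^a_1,\dots,v^a_k)$ $(a\in A)$ of $h^*$, with all $v^a_j$ distinct, such that the following hold. Here $V_\infty$ is the set of all $v^a_j$, ordered lexicographically by $(a,j)$.
\begin{enumerate}
\item $\hat\gamma(e_a)=e_{\gamma a}$, and $e_a\in E_b$ iff $c(a)\in b$.
\item $V_\infty$ is homogeneous for every binary relation on $X$.
\item Let $\bu\in(\oo1)^k$ and $v_1,\dots,v_k\in V_\infty$. If $(u_1(v_1),\dots,u_k(v_k))$ is an edge, then either it is the edge $e_a$ containing $v_1$, or it does not belong to $h^*$ and equals $\bu(v_i)$ for some $i$.
\item Let $\bu\in(\oo1)^k$, $v\in V_\infty$ and $F:\NN\to\NN$. If $\bu(v)$ is an edge and $F(\lev\bu(v))\ge\nu$, then $h^*$ beats the cell of $\bu(v)$.
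\end{enumerate}
\end{Proposition}

\begin{proof}
Each instance of these requirements is first-order, so by compactness it suffices to satisfy finitely many of them in $X$. Suppose that they include at most $t$ instances of (4). Take $n>k,t$ so large that:
\begin{itemize}
\item $n$ exceeds the required lower bounds for $\nu$, and $n>F(l)$ for all $l<t$ and all $F$ mentioned;
\item Lemma~\ref{finite} provides a map $\iota$ for the members of $A$, $\Gamma$, $\Sigma$ mentioned;
\item the unary operations mentioned can be listed as $u_1,\dots,u_n$, and the binary relations mentioned, together with all the relations $u_i(x)=u_i(y)$ and $u_i(x)=y$, can be listed as $R_1,\dots,R_n$ (repetitions are allowed).
\end{itemize}
For $v\in V_n$, Lemma~\ref{badges} gives $\beta(v)\in\Lambda_n$ which beats the badge of the cell of $\bu(v)$ whenever $\bu$ comes from one of the instances of (4) and $\bu(v)$ is an edge of level at least $t$.

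Let $G$ be the set of edges, of any level, which are hit by a cell of level $n$ other than their own. At most $N_n$ of them have level below $n$. By Lemma~\ref{block}(1), at most $nN_n$ have level above $n$, since they are spanned by $\bigcup_iu_i[V_n]$. By Lemma~\ref{block}(2), applied after redefining arbitrarily the values of the $u_i$ that lie outside $V_n$, at most $3|A_n|N_n^2$ have level $n$. So $|G|\le N_n^{5/2}$ by \eqref{size}.

Let $h$ be given by Lemma~\ref{block}(3), and interpret $h^*$ as $h$ and $e_a$ as $e_{h,\iota a}$. The given instances of (1), (2) and (4) hold. Consider an instance of (3), and let $e=(u_1(v_1),\dots,u_k(v_k))$ be an edge. Observe that
\begin{equation}\label{nomove}
u(v)\ne v'\quad\text{for distinct $v,v'$}
\end{equation}
in any set with at least three elements which is homogeneous for $u(x)=y$; otherwise $u$ would take two values at one point. So if $e$ belongs to $h$, then $e=(v_1,\dots,v_k)$. As $h$ is increasing, this is the only edge of $h$ containing $v_1$.

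If $e$ does not belong to $h$, then $e\in G$. By homogeneity each $u_j$ is constant or injective on the vertices of $h$. Suppose that $u_i$ and $u_j$ are injective and $v_i\ne v_j$. Replace the distinct members of $\{v_1,\dots,v_k\}$, in order, by arbitrary points from successive disjoint intervals of $k+1$ vertices of $h$. By homogeneity the resulting images all lie in $G$. This gives at least $(k+1)^2$ edges spanned by at most $k(k+1)$ points, a contradiction. So all the injective $u_j$ have the same argument, and $e=\bu(v_i)$ for some $i$.
\end{proof}

We fix these objects until the end of Section~\ref{sec.tests}.

\begin{Definition}
The edges $e_a$ are called \emph{generic}. For $B\subseteq A$ let
\[
Z_B=\{u(v^a_j):u\in\oo1,\ a\in B,\ 1\le j\le k\},\qquad Z=Z_A.
\]
An element $z\in X^*$ is \emph{high} if $F(z)\ge\nu$ for some $F:X\to\NN$, and \emph{low} otherwise. An edge is high if its level is high.
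\end{Definition}

The members of $X$ lie in $Z$ and are low. Unary operations map low elements to low elements. A number above a high number is high, since on $\NN$ we may take $F$ monotone. Since each $V_n$ is finite, a coordinate of an edge is high iff the edge is high.

\begin{Definition}
A \emph{shift} is a strictly increasing map $\theta:B\to A$, where $B\subseteq A$ is finite and nonempty. It acts on $Z_B$ by $\theta(u(v^a_j))=u(v^{\theta a}_j)$. A relation $R\subseteq Z^n$ is \emph{invariant} if $\bar z\in R\Leftrightarrow\theta\bar z\in R$ for all shifts $\theta:B\to A$ and all $\bar z\in Z_B^n$.
\end{Definition}

By Proposition~\ref{generic}(2) this action is well defined, and every binary relation on $X$ induces an invariant relation on $Z$. Shifts commute with unary operations, and they fix $\nu$ and all members of $X$. So the set of high elements of $Z$ is invariant.

\begin{Lemma}\label{invariant}
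The following relations, restricted to $Z$, are invariant:
\begin{enumerate}
\item being a generic edge;
\item being a non-generic edge in $Q$, for any given set $Q\subseteq E$ of edges on $X$;
\item being two edges of the same cell;
\item being two high edges such that the cell of the first beats that of the second.
\end{enumerate}
Moreover, $\hat\gamma$ maps $Z^k$ into itself. If $\theta:B\to A$ is a shift and $\bz\in Z_B^k$ is not a generic edge, then $\hat\gamma(\bz)\in Z_B^k$ and $\hat\gamma(\theta\bz)=\theta\hat\gamma(\bz)$.
\end{Lemma}

\begin{proof}
The inverse of a shift is a shift, so it suffices to check that shifts preserve the relations. By \eqref{nomove}, $e_a\in Z_B^k$ implies $a\in B$, and then $\theta e_a=e_{\theta a}$. This gives (1).

By Proposition~\ref{generic}(3), a non-generic edge in $Z_B^k$ has the form $\bu(v^a_j)$ with $a\in B$. So a statement about one or two such edges, expressed by a relation on $X$, is a statement about one or two members of $V_\infty$, and Proposition~\ref{generic}(2) applies. This gives (2), and also (3) and (4) for two non-generic edges. The other cases follow from two facts supplied by Proposition~\ref{generic}(3),(4):
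\begin{equation}\label{star}
\begin{gathered}
\text{the edges of $h^*$ in $Z^k$ are exactly the generic ones;}\\
\text{$h^*$ beats the cell of every high non-generic edge in $Z^k$.}
\end{gathered}
\end{equation}
Finally, $\hat\gamma$ sends $e_a$ to $e_{\gamma a}$, non-edges to $\zero$, and $\bu(v)$ to $(\hat\gamma\circ\bu)(v)$, where $\hat\gamma\circ\bu\in(\oo1)^k$. Since being an edge is invariant by (1) and (2), the last assertions follow.
\end{proof}

\section{Stable operations and tests}\label{sec.tests}

\begin{Definition}
Let $\TT$ be the clone on $X$ generated by $\oo1$ and the components of the maps $\hat\gamma$. Its members preserve $Z$. For an invariant relation $R$, the \emph{switch} of $R$ is the operation on $Z$ sending $(\bar z,y,y')$ to $y$ if $\bar z\in R$, and to $y'$ otherwise. Let $\BB$ be the clone on $Z$ generated by all switches and the restrictions of the members of $\TT$.

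A function from a subset of $Z^n$ to a finite power of $Z$ is \emph{blind} if its components extend to members of $\BB$. A subset of $Z^n$ is blind if its characteristic function is in $\BB$.
\end{Definition}

Invariant relations are blind. Blind sets are closed under Boolean combinations and under preimages by tuples from $\BB$. A function defined by finitely many blind cases from blind functions is blind.

For an $n$-ary operation $f$ which preserves $Z$ or belongs to $\BB$, put
\[
\Dom f=\{\bar z\in Z^n:f(\bar z)\text{ is high}\};
\]
we think of low values as undefined. Let $z\approx z'$ mean that $z,z'$ are equal or both low. Thus $f\approx g$ means that $\Dom f=\Dom g$ and that $f=g$ on this set. The next notion is a version of Berry's stability \cite{Berry}.

\begin{Definition}
An operation $f\in\oo n$ is \emph{stable} if it preserves $Z$ and there is a map $\use_f$ from $X^n$ to the subsets of $\{1,\dots,n\}$ such that for every $\bar z\in\Dom f$:
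\begin{itemize}
\item $z_i$ is high for all $i\in\use_f(\bar z)$;
\item $f$ and $\use_f$ are constant on the set $[\bar z]_f$ of all tuples in $Z^n$ that agree with $\bar z$ in the coordinates from $\use_f(\bar z)$.
\end{itemize}
Let $C$ be the set of stable $f$ such that $f\approx\phi$ for some $\phi\in\BB$. Equivalently, $f$ is stable, and both $\Dom f$ and $f{\upharpoonright}\Dom f$ are blind.
\end{Definition}

\begin{Lemma}\label{clone}\
\begin{enumerate}
\item Let $f$ be stable and $\bar z\in\Dom f$, and let $\bar z'$ arise from $\bar z$ by replacing $z_i$ with $0$. Then $i\in\use_f(\bar z)$ iff $\bar z'\notin\Dom f$. In particular, $f$ determines $\use_f$ on $\Dom f$.
\item $C$ is a clone. It contains $\TT$, all operations with finite range, and all operations preserving $Z$ that are equivalent to a projection.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) If $i\notin\use_f(\bar z)$, then $f(\bar z')=f(\bar z)$. If $\bar z'\in\Dom f$, then $i\notin\use_f(\bar z')$ because $0$ is low. So $\bar z\in[\bar z']_f$, and $\use_f(\bar z)=\use_f(\bar z')$.

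(2) Let $g=p(\bar g)$, where $p$ and the entries of $\bar g=(g_1,\dots,g_m)$ are in $C$. Put
\begin{equation}\label{use}
\use_g(\bar x)=\bigcup\{\use_{g_i}(\bar x):i\in\use_p(\bar g(\bar x))\}.
\end{equation}
If $\bar z\in\Dom g$ and $i\in\use_p(\bar g(\bar z))$, then $\bar z\in\Dom g_i$ and $[\bar z]_g\subseteq[\bar z]_{g_i}$. Hence $g$, $\use_p\circ\,\bar g$ and $\use_g$ are constant on $[\bar z]_g$, and $g$ is stable. Let $p\approx\psi$ and $g_i\approx\phi_i$ with $\psi,\phi_i\in\BB$. Changing low arguments does not affect a high value of $p$, so $g\approx p(\bar\phi)\approx\psi(\bar\phi)$. Thus $g\in C$.

Unary operations and the components of $\hat\gamma$ are stable, with all variables used. If $f$ has finite range, then its values on $X^*$ lie in $X$, so $\Dom f=\emptyset$. If $f$ is equivalent to the $i$th projection, let $\use_f$ be constantly $\{i\}$.
\end{proof}

\begin{Definition}
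For $b\in\Sigma$, the \emph{test} $\hat b\in\oo k$ is given by $\hat b(\bx)=x_1$ if $\bx\in E_b$, and $\hat b(\bx)=0$ otherwise. For $\Sigma'\subseteq\Sigma$ let $C(\Sigma')=\langle\hat b:b\in\Sigma'\rangle_C$.
\end{Definition}

All members of $C(\Sigma)$ preserve $Z$. To generate a test, it is enough to imitate it on the generic edges:

\begin{Lemma}\label{imitate}
Let $b\in\Sigma$, $f\in\oo k$, $g\in C^{(k)}$ and $F:X\to\NN$. Suppose that for every $a\in A$ we have $F(g(e_a))\ge\nu$, and $f(e_a)=g(e_a)$ iff $c(a)\in b$. Then $\hat b\in\langle f\rangle_C$.
\end{Lemma}

\begin{proof}
Let $Q$ be the set of $\bx\in E$ such that $F(g(\bx))\ge\lev\bx$, and such that $f(\bx)=g(\bx)$ iff $\bx\in E_b$. All generic edges belong to $Q$, so $Q$ and $E_b\setminus Q$ are invariant on $Z$ by Lemma~\ref{invariant}. Put
\[
p(\bx,y)=\begin{cases}
x_1&\text{if $\bx\in Q$ and $y=g(\bx)$, or if $\bx\in E_b\setminus Q$,}\\
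0&\text{otherwise.}
\end{cases}
\]
Then $\hat b(\bx)=p(\bx,f(\bx))$, and it remains to show that $p\in C$.

If $\bz\in Q\cap Z^k$ is a high edge, then $g(\bz)$ is high. So $p$ is stable, using all variables when $\bx\in Q$ and only the first $k$ otherwise. For the same reason, in the description of $\Dom p$ we may replace $g$ by an equivalent member of $\BB$. So $\Dom p$ is blind, and on this set $p$ is a projection.
\end{proof}

We next give a normal form for the members of $C(\Sigma')$.

\begin{Definition}
Let $g\in C^{(n)}$. A \emph{guard} for $g$ is a pair $(\bs,b)$, where $b\in\Sigma$ and $\bs:X^n\to X^k$, such that the restriction of $\bs$ to $\Dom g$ is blind, is constant on each set $[\bar z]_g$, and takes only high edges and $\zero$ as values. The guard \emph{holds} at $\bar x$ if $\bs(\bar x)\in E_b\cup\{\zero\}$.

A \emph{presentation} of $f$ over $\Sigma'$ consists of some $g\in C$ and finitely many guards $(\bs_j,b_j)$ for $g$, with $b_j\in\Sigma'$, such that
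\[
\Dom f=\{\bar z\in\Dom g:\text{all the guards hold at }\bar z\}
\]
and $f=g$ on this set.
\end{Definition}

\begin{Lemma}\label{present}
Every $f\in C(\Sigma')$ has a presentation over $\Sigma'$.
\end{Lemma}

\begin{proof}
We use induction on terms. Projections need no guards. Suppose that $f_1,\dots,f_m$ have presentations with operations $g_1,\dots,g_m$.

Let $f=p(\bar f)$ with $p\in C$. Take $g=p(\bar g)$, and replace each guard $(\bs,b)$ for $g_i$ by $(\bs',b)$, where $\bs'(\bar x)=\bs(\bar x)$ if $i\in\use_p(\bar g(\bar x))$, and $\bs'(\bar x)=\zero$ otherwise. By Lemma~\ref{clone}(1), the part of $\Dom g$ where the first case applies is the blind set
\[
\Dom g\setminus\Dom p(g_1,\dots,g_{i-1},0,g_{i+1},\dots,g_m).
\]
Together with the observations following \eqref{use}, this shows that $(\bs',b)$ is a guard for $g$.

If $\bar z\in\Dom g$ and the new guards hold, then $f_i(\bar z)=g_i(\bar z)$ for all $i\in\use_p(\bar g(\bar z))$, so $f(\bar z)=g(\bar z)$. Conversely, let $\bar z\in\Dom f$. For $i\in\use_p(\bar f(\bar z))$ we have $\bar z\in\Dom f_i$, so $f_i(\bar z)=g_i(\bar z)$ and the guards for $g_i$ hold. By stability, $g(\bar z)=f(\bar z)$ and $\use_p(\bar g(\bar z))=\use_p(\bar f(\bar z))$. So the new guards hold.

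Now let $f=\hat b(\bar f)$ with $b\in\Sigma'$ and $m=k$. Put $p(\bx)=x_1$ for $\bx\in E$, and $p(\bx)=0$ otherwise. Then $p\in C$, with all variables used. Take the presentation of $p(\bar f)$ just constructed and add the guard $(\bar g,b)$.
\end{proof}

\begin{Definition}\label{roots}
Let $T\subseteq\TT^{(n)}$ and $\Gamma_0\subseteq\Gamma$ be finite. For $\bar z\in Z^n$ put
\[
T(\bar z)=\{t(\bar z):t\in T\},\qquad A(\bar z)=\{a\in A:e_a\in T(\bar z)^k\}.
\]
Draw an arrow labeled $\gamma$ from $a$ to $\gamma a$ whenever $a\in A(\bar z)$ and $\gamma\in\Gamma_0$. By Lemma~\ref{reals}(1) there are no cycles, and no point has two incoming arrows. A \emph{root} of $\bar z$ is a member of $A(\bar z)$ with no incoming arrow. Each $a\in A(\bar z)$ is reached from a unique root $r$ along a unique path, which gives a word $w$ with $a=wr$. We call $(r,w)$ the \emph{address} of $a$.
\end{Definition}

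The next lemma says that the color of one root can be changed at will, without blind operations noticing.

\begin{Lemma}\label{move}
For every finite $\Phi\subseteq\BB^{(n)}$ there are $T$ and $\Gamma_0$ as above, with $T$ containing the projections, such that for every $\bar z\in Z^n$:
\begin{enumerate}
\item $\phi(\bar z)\in T(\bar z)$ for all $\phi\in\Phi$.
\item For every root $r$ of $\bar z$ there are $\bar y\in(\TT^{(k)})^n$ and shifts $\theta_x$ $(x\in A)$ with
\[
\bar y(e_x)=\theta_x\bar z,\qquad\phi(\theta_x\bar z)=\theta_x\phi(\bar z)\quad(\phi\in\Phi),
\]
and such that for $a\in A(\bar z)$ with address $(r',w)$,
\[
c(\theta_xa)=\begin{cases}\sigma_w(c(x))&\text{if }r'=r,\\ c(a)&\text{if }r'\ne r.\end{cases}
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Write the members of $\Phi$ as terms in unary operations, components of maps $\hat\gamma$, and switches. Let $\Gamma_0$ consist of the $\gamma$ that occur. Let $T$ consist of the projections and of all operations obtained from subterms by replacing each switch with one of its last two arguments. Then the value of every subterm at $\bar z$ is in $T(\bar z)$, which gives (1).

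For (2), choose a finite $B\subseteq A$ containing $A(\bar z)$ and the endpoints of all arrows, with $\bar z\in Z_B^n$. Extend addresses to $B$ by treating every point without an incoming arrow as a root. For each such point $r'$, use Lemma~\ref{reals}(2) to choose $\delta_{r'}\in\Gamma$ with range in a small neighborhood of $r'$. Here we let $\sigma_{\delta_r}$ be the identity, and for $r'\ne r$ we let $\sigma_{\delta_{r'}}$ be the constant map with value $c(r')$. For $a\in B$ with address $(r',w)$ put
\[
\theta_x(a)=w\delta_{r'}(x).
\]
By continuity, if the neighborhoods are small enough, then $\theta_x$ is strictly increasing on $B$ for all $x\in A$. The colors are as stated.

By Proposition~\ref{generic}(1), $e_{\theta_xa}$ is the image of $e_x$ under a composite of maps $\hat\gamma$ that does not depend on $x$. Since each $z_i$ has the form $u(v^a_j)$ with $a\in B$, this yields $\bar y$.

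It remains to show, by induction on subterms $\psi$, that $\psi(\bar z)\in Z_B$ and $\psi(\theta_x\bar z)=\theta_x\psi(\bar z)$. The steps for unary operations and switches are immediate. For a component of $\hat\gamma$, use Lemma~\ref{invariant}, unless its argument is a generic edge $e_a$. In that case $a\in A(\bar z)$ and $\gamma\in\Gamma_0$, so $\gamma a\in B$ and $\theta_x(\gamma a)=\gamma(\theta_xa)$, as needed.
\end{proof}

For the next two lemmas, fix $f\in C(\Sigma)$ with a presentation $g$, $(\bs_j,b_j)_j$. Let $\Phi$ consist of a member of $\BB$ equivalent to $g$, and of members of $\BB$ agreeing on $\Dom g$ with the components of the $\bs_j$. Take $T$ and $\Gamma_0$ from Lemma~\ref{move}. If $\bar z\in\Dom g$ and $\bs_j(\bar z)=e_a$, then $a\in A(\bar z)$ by Lemma~\ref{move}(1). For $\bar z\in\Dom g$ and a root $r$ of $\bar z$ put
\[
b(\bar z,r)=\bigcap\bigl\{\sigma_w^{-1}[b_j]:\ \bs_j(\bar z)=e_a\text{ for some $a$ with address }(r,w)\bigr\},
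\]
the empty intersection being $\Omega$. The guards with a generic value at $\bar z$ all hold there iff $c(r)\in b(\bar z,r)$ for all roots $r$. Let
\[
\Sigma_f=\{b(\bar z,r):\bar z\in\Dom f,\ r\text{ a root of }\bar z\}.
\]
If the presentation is over a closed family $\Sigma'$, then $\Sigma_f\subseteq\Sigma'$.

\begin{Lemma}\label{decode}
$C(\Sigma_f)\subseteq\langle f\rangle_C$. Moreover, if $f=\hat b$ with $b\ne\emptyset$, then $b\in\Sigma_f$.
\end{Lemma}

\begin{proof}
Let $\bar z\in\Dom f$, let $r$ be a root of $\bar z$, and take $\bar y$ and $\theta_x$ from Lemma~\ref{move}. Since shifts preserve highness, $\theta_x\bar z\in\Dom g$, and
\[
g(\theta_x\bar z)=\theta_xg(\bar z),\qquad\bs_j(\theta_x\bar z)=\theta_x\bs_j(\bar z).
\]
All guards hold at $\bar z$. Those whose value is $\zero$ or a non-generic edge still hold at $\theta_x\bar z$, by Lemma~\ref{invariant}(2). So do those whose value is a generic edge belonging to a root other than $r$, because its color is unchanged. The remaining guards all hold at $\theta_x\bar z$ iff $c(x)\in b(\bar z,r)$. Thus
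\begin{equation}\label{trace}
\theta_x\bar z\in\Dom f\iff c(x)\in b(\bar z,r).
\end{equation}
The left side is equivalent to $f(\bar y(e_x))=g(\bar y(e_x))$. Choose $F$ with $F(g(\bar z))\ge\nu$; applying $\theta_x$ gives $F(g(\bar y(e_x)))\ge\nu$ for all $x$. By Lemma~\ref{imitate}, applied to $f(\bar y)$ and $g(\bar y)$, the test for $b(\bar z,r)$ belongs to $\langle f\rangle_C$.

If $f=\hat b$ and $\omega\in b$, take $r=a_\omega$ and $\bar z=e_r\in\Dom f$. Then $r\in A(\bar z)$ because $T$ contains the projections, and $r$ is a root by Lemma~\ref{reals}(1). Now $\theta_x\bar z=e_{\theta_xr}$ and $c(\theta_xr)=c(x)$. So \eqref{trace} says that $c(x)\in b$ iff $c(x)\in b(\bar z,r)$. As $c$ is onto, $b=b(\bar z,r)$.
\end{proof}

For the converse inclusion we cannot simply distinguish cases according to which edges are generic, as we have to define operations on $X$ itself. This is where the badges are used.

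\begin{Lemma}\label{rebuild}
$f\in C(\Sigma_f)$.
\end{Lemma}

\begin{proof}
For $\bar x\in X^n$ let $\bar x^\circ$ be the result of replacing the coordinates outside $\use_g(\bar x)$ by $0$. For $\bar z\in\Dom g$ we have $\bar z^\circ\in[\bar z]_g$. Hence $g$ and all $\bs_j$ take the same values at $\bar z$ and $\bar z^\circ$, and $\bar z\in\Dom f$ iff $\bar z^\circ\in\Dom f$. By Lemma~\ref{clone}(1), the values of $\use_g$ partition $\Dom g$ into blind sets, so $\bar z\mapsto\bar z^\circ$ is blind on $\Dom g$.

\emph{Patterns.} Consider the cells containing at least one of the tuples $\bs_j(\bar x)$ as an edge. If one of them beats all the others, call it the \emph{leader} of $\bar x$; by asymmetry it is unique. In this case the \emph{pattern} of $\bar x$ records the set $\use_g(\bar x)$, and also which of the tuples
\[
\bs_j(\bar x),\qquad\bt(\bar x^\circ),\qquad\hat\gamma(\bt(\bar x^\circ))\qquad(\bt\in T^k,\ \gamma\in\Gamma_0)
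\]
are equal and which are edges of the leader. There are finitely many patterns. These definitions are made on $X$, and so apply in $X^*$. On $\Dom g$ all edges $\bs_j(\bar z)$ are high, so by Lemma~\ref{invariant}(3),(4) the members of $\Dom g$ with a given pattern form a blind set.

Call $\bar z\in\Dom g$ \emph{active} if some $\bs_j(\bar z)$ is generic. The active tuples form a blind set. By \eqref{star}, a member of $\Dom g$ is active iff it has leader $h^*$. Hence the pattern of an active $\bar z$ determines which $\bt(\bar z^\circ)$ are generic, the arrows between the corresponding points of $A(\bar z^\circ)$, and the positions of the generic edges $\bs_j(\bar z)$ among them.

Call a pattern \emph{relevant} if it is the pattern of an active member of $\Dom f$. By the preceding paragraph, for every relevant $\pi$ there are finitely many $\bt_{\pi,i}\in T^k$ and $b_{\pi,i}\in\Sigma_f$ such that, for \emph{every} active $\bar z$ of pattern $\pi$, the pairs $(\bt_{\pi,i}(\bar z^\circ),b_{\pi,i})$ are exactly the pairs $(e_r,b(\bar z^\circ,r))$ for the roots $r$ of $\bar z^\circ$.

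\emph{Cases.} For relevant $\pi$, let $S_\pi$ be the set of $\bar x\in X^n$ of pattern $\pi$ such that:
\begin{enumerate}
\item[(a)] every guard whose value at $\bar x$ is not an edge of the leader holds at $\bar x$;
\item[(b)] all guards hold at $\bar x$ iff $\bt_{\pi,i}(\bar x^\circ)\in E_{b_{\pi,i}}$ for all $i$.
\end{enumerate}
Let $S$ be the set of $\bar x\notin\bigcup_\pi S_\pi$ at which all guards hold.

Each $S_\pi\cap\Dom g$ is blind. Indeed, for active tuples of pattern $\pi$, condition (b) follows from (a), and (a) involves no generic edges. For inactive tuples the leader is not $h^*$, so neither condition involves a generic edge. In both cases Lemma~\ref{invariant}(2) applies. An active tuple at which all guards hold lies in $\Dom f$, so its pattern $\pi$ is relevant and it belongs to $S_\pi$. Thus $S$ contains no active tuples, and Lemma~\ref{invariant}(2) shows that $S\cap\Dom g$ is blind too. Also, for $\bar z\in\Dom g$, membership in $S$ and in each $S_\pi$ is constant on $[\bar z]_g$.

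\emph{The operation.} Introduce a new variable $y_{\pi,i}$ for each pair $(\pi,i)$. Put $p(\bar x,\bar y)=g(\bar x)$ if
\begin{itemize}
\item $\bar x\in S$, or
\item $\bar x\in S_\pi$ for some $\pi$, and $y_{\pi,i}$ is the first coordinate of $\bt_{\pi,i}(\bar x^\circ)$ for all $i$.
\end{itemize}
Otherwise put $p(\bar x,\bar y)=0$. By the above, $\Dom p$ and $p{\upharpoonright}\Dom p$ are blind. Let $p$ use the variables in $\use_g(\bar x)$ and, when $\bar x\in S_\pi$, also the variables $y_{\pi,i}$ for this $\pi$. On $\Dom p$ the latter have high values, being vertices of the leader, which has a high edge. So $p$ is stable, and $p\in C$.

Let $\bar x^\pi$ arise from $\bar x$ by putting $0$ in the coordinates outside the set recorded in $\pi$. Substituting $\hat b_{\pi,i}(\bt_{\pi,i}(\bar x^\pi))$ for $y_{\pi,i}$ in $p$ gives an operation $q\in C(\Sigma_f)$. By (b), and since no edge has a coordinate $0$, we have $q(\bar x)=g(\bar x)$ if all guards hold at $\bar x$, and $q(\bar x)=0$ otherwise. So $f\approx q$, and $f\in\langle q\rangle_C$ by Lemmas~\ref{basic} and~\ref{clone}.
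\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.1}]
Choose the color system by Lemma~\ref{colors} with $\lambda=\cc$, and let $D=C(\Sigma)$. By Lemma~\ref{clone}, $C$ contains the required operations. We show that $\Sigma'\mapsto C(\Sigma')$ is an isomorphism from the lattice of closed subfamilies of $\Sigma$ onto $[C,D]$.

Let $\Sigma'$ be closed, $b\ne\emptyset$, and $f=\hat b\in C(\Sigma')$. Using a presentation of $f$ over $\Sigma'$, Lemma~\ref{decode} gives $b\in\Sigma_f\subseteq\Sigma'$. So the map is an order embedding.

Now let $D'\in[C,D]$, and put $\Sigma'=\{b\in\Sigma:\hat b\in D'\}$. For $f\in D'$, Lemma~\ref{decode} gives $\Sigma_f\subseteq\Sigma'$, and then Lemma~\ref{rebuild} gives $f\in C(\Sigma')$. Hence $D'=C(\Sigma')$.

To see that $\Sigma'$ is closed, apply Lemma~\ref{imitate} with $F=\lev$. For $\emptyset$, $\Omega$ and $b\cap b'$, take $g(\bx)=x_1$, and let $f(\bx)$ be $0$, $x_1$ and $\hat b(\hat b'(\bx),x_2,\dots,x_k)$, respectively. For $\sigma^{-1}[b]$, choose $\gamma$ with $\sigma_\gamma=\sigma$, let $g$ be the first component of $\hat\gamma$, and let $f=\hat b\circ\hat\gamma$.

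The last sentence of the theorem follows, since every interval of $\Cl(X)$ is algebraic with at most $2^{|X|}$ compact elements.
\end{proof}

\section{Higher arities}

So far the number $k\ge7$ has been arbitrary. It controls the arity at which the clones in our interval begin to differ.

\begin{Lemma}\label{arity}
If $d<k$, then $C(\Sigma)^{(d)}=C^{(d)}$.
\end{Lemma}

\begin{proof}
Let $f\in C(\Sigma)$ be $d$-ary. A tuple $\bar z\in Z^d$ has its coordinates in a set
\[
Z'=\{u(v_i):u\in\oo1,\ 1\le i\le d\}
\]
with $v_1,\dots,v_d\in V_\infty$. By \eqref{nomove}, $Z'$ contains at most $d$ members of $V_\infty$, so it spans no generic edge. By Proposition~\ref{generic}(3), every edge it spans has the form $\bu(v_i)$, so $Z'$ is preserved by $\TT$. Therefore $A(\bar z)=\emptyset$, and $\bar z$ has no roots. Thus $\Sigma_f=\emptyset$, and $f\in C$ by Lemma~\ref{rebuild}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.2}]
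Carry out the construction for $X=\NN$, $L=\Cl(\NN)$ and $k=\max(7,d+1)$. We obtain $\oo1\subseteq C\subseteq D$ with $[C,D]\cong\Cl(\NN)$, and $C^{(d)}=D^{(d)}$ by Lemma~\ref{arity}. By Theorem~\ref{thm.1}, every algebraic lattice with at most $\cc$ compact elements is isomorphic to an interval of $\Cl(\NN)$, hence to a subinterval of $[C,D]$.
\end{proof}

\section{Larger base sets}

When the clones need not contain $\oo1$, no hypergraph is necessary, and the bound $\cc$ can be raised to $2^{|X|}$.

\begin{Lemma}\label{monoid}
Let $\lambda$ be infinite, and let $L$ be an algebraic lattice with at most $\lambda$ compact elements. There are transformation monoids $S_0\subseteq S_1$ on some set $Z$, with $|S_1|\le\lambda$, such that the monoids between them form a lattice isomorphic to $L$.
\end{Lemma}

\begin{proof}
Take a color system from Lemma~\ref{colors}. Let $Z$ consist of a point $\infty$ and all formal expressions $\sigma_1\cdots\sigma_n\omega$, where $n\ge0$, $\sigma_i\in M$ and $\omega\in\Omega$. The color of an expression is its value in $\Omega$. We define three kinds of maps on $Z$:
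\begin{itemize}
\item $l_\sigma$ prefixes the letter $\sigma$ to every expression;
\item $r_\sigma$ removes the first letter from every expression beginning with $\sigma$;
\item $p_b$ fixes every expression whose color is in $b$.
\end{itemize}
All other values are $\infty$. Then $p_\Omega$ is the identity, $p_\emptyset$ is constant, and
\begin{gather*}
r_\sigma l_\sigma=p_\Omega,\qquad r_\sigma l_\tau=p_\emptyset\quad(\sigma\ne\tau),\qquad p_bp_{b'}=p_{b\cap b'},\\
p_bl_\sigma=l_\sigma p_{\sigma^{-1}[b]},\qquad r_\sigma p_b=p_{\sigma^{-1}[b]}r_\sigma.
\end{gather*}
For closed $\Sigma'\subseteq\Sigma$ let $S(\Sigma')$ be generated by all $l_\sigma$, all $r_\sigma$, and the $p_b$ with $b\in\Sigma'$. By these equations it consists of the maps $lp_br$ with $b\in\Sigma'$, where $l$ is a product of maps $l_\sigma$ and $r$ is a product of maps $r_\sigma$. If $lp_br=p_{b'}$ and $\omega\in b'$, evaluation at the expression $\omega$ shows that both products are empty, so $b=b'$. Hence $\Sigma'\mapsto S(\Sigma')$ is an order embedding.

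Let $S_0=S(\{\emptyset,\Omega\})$ and $S_1=S(\Sigma)$, and let $S$ be a monoid between them. In $S_0$ every $l$ has a left inverse and every $r$ has a right inverse, so $lp_br\in S$ iff $p_b\in S$. The family $\Sigma'=\{b\in\Sigma:p_b\in S\}$ is closed, since $r_\sigma p_bl_\sigma=p_{\sigma^{-1}[b]}$. Thus $S=S(\Sigma')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.3}]
Let $\kappa=|X|$, and apply Lemma~\ref{monoid} with $\lambda=2^\kappa$. The clones $\mathscr S_0,\mathscr S_1$ on $Z$ generated by $S_0,S_1$ consist of essentially unary operations, so $[\mathscr S_0,\mathscr S_1]\cong L$.

Name the members $s$ of $S_1$ by distinct sets $Y_s\subseteq\kappa$. There are $\kappa$ triples $(J,m,(f_Y)_{Y\subseteq J})$ in which $J\subseteq\kappa$ is finite, $m\ge1$, and each $f_Y$ maps $\{1,\dots,m\}$ into itself. Partition $X$ into copies of $\{1,\dots,m\}$, one for each triple, and let $\tilde s\in\oo1$ act on the copy belonging to this triple as $f_{Y_s\cap J}$.

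Any finitely many of the sets $Y_s$ are distinguished by some $J$. So every finite part of the diagram of $(Z,(s)_{s\in S_1})$ is realized in $(X,(\tilde s)_{s\in S_1})$. By compactness we may assume that $Z\subseteq X^*$ and $\tilde s{\upharpoonright}Z=s$ for all $s\in S_1$.

Restriction to $Z$ is a homomorphism $\rho$ from the clone of operations on $X$ preserving $Z$ to the clone of all operations on $Z$, and its image includes $\mathscr S_1$. Let $C=\rho^{-1}[\mathscr S_0]$ and $D=\rho^{-1}[\mathscr S_1]$. By Lemma~\ref{basic}, with equality as $\approx$, every clone $D'\in[C,D]$ satisfies $D'=\rho^{-1}[\rho[D']]$. Hence $[C,D]\cong[\mathscr S_0,\mathscr S_1]\cong L$.
\end{proof}

We do not know whether, for every uncountable $X$, the interval in Theorem~\ref{thm.3} can always be found above the unary clone.

\end{document}
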